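# The Esposito–Gastpar–Issa change-of-measure bounds in three lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Gastpar and Issa bound the probability of an event under a joint law in three ways: by nested Luxemburg and Amemiya norms, by a single Luxemburg norm, and by an f-mutual information. We prove all three bounds, in full generality and with the same constants, from three displayed inequalities. Two give the nested bound directly from the definitions. The third gives both remaining bounds without convex duality. The Rényi, Sibson and maximal leakage bounds follow by substitution. The contribution is a shorter proof, and its ingredients are classical.

## 1. The theorem

An *Orlicz function* is a convex $\Phi:[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is neither identically $0$ nor identically $\infty$ on $(0,\infty)$. For a probability measure $m$ and a measurable $U\ge0$, the Luxemburg and Amemiya norms are

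$$
\|U\|_\Phi^m=\inf\Big\{\sigma>0:\int\Phi(U/\sigma)\,dm\le1\Big\},
\qquad
\|U\|_\Phi^{A,m}=\inf_{t>0}\frac{1+\int\Phi(tU)\,dm}{t}.
$$

As in [1], the conjugate and generalized inverse of a nondecreasing function $F$ are

$$
F^\star(v)=\sup_{u>0}\,\big(uv-F(u)\big),
\qquad
F^{-1}(z)=\inf\{s\ge0:F(s)>z\}.
$$

We use the conventions $\Phi^\star(\infty)=\infty$, $0\cdot\infty=0$ and $\inf\emptyset=\infty$.

Let $P$ be a probability measure on a product space $\mathcal X\times\mathcal Y$, with marginals $\mu$ and $\nu$. Put $Q=\mu\otimes\nu$, assume $P\ll Q$, and let $L=dP/dQ$. For an event $E$, write $E_y=\{x:(x,y)\in E\}$ and $q=Q(E)$.

**Theorem** ([1, Theorems 1–3]). *Let $\varphi,\psi$ be Orlicz functions, and put*

$$
a(y)=\|\mathbf 1_{E_y}\|_\varphi^{\mu},
\qquad
b(y)=\|L(\cdot,y)\|_{\varphi^\star}^{A,\mu}.
$$

*Then*

$$
P(E)\le\|a\|_\psi^{\nu}\,\|b\|_{\psi^\star}^{A,\nu}.\tag{1}
$$

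*If $q>0$, then*

$$
P(E)\le q\,\psi^{-1}(1/q)\,\|L\|_\psi^{Q}\le q\,(\psi^{\star\star})^{-1}(1/q)\,\|L\|_\psi^{Q}.\tag{2}
$$

*Let $f:[0,\infty)\to\mathbb R$ be convex, nondecreasing and unbounded, with $f(1)=0$, and put $I_f=\int f(L)\,dQ$. If $q>0$, then*

$$
P(E)\le q\,f^{-1}\!\left(\frac{I_f+(1-q)f^\star(0)}{q}\right).\tag{3}
$$

Inequality (1) is the main theorem of [1], from which its Sibson and maximal leakage bounds are derived. Inequalities (2) and (3) are its other two general theorems.

## 2. Previous proofs and what is new

The simplest earlier proofs I know are as follows.

- **Bound (1).** The proof in [1] establishes the Luxemburg–Amemiya Hölder inequality in an appendix and then applies it twice. Jiao, Han and Weissman [2] had used that inequality to bound exploration bias.
- **Bound (2).** The proof in [1] applies Young's inequality with two free parameters. It optimizes using [3, Lemma 2.4], whose hypotheses must be modified, and reaches the bound involving $\psi^{\star\star}$.
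- **Bound (3).** The main proof in [1] uses data processing for f-divergences, followed by Young's inequality. Liu, Fan and Gündüz [4] develop data processing into a general method. They recover (3) and the Sibson and maximal leakage bounds, and they sharpen several related inequalities.

The proof below makes three simplifications.

1. It proves (1) in two displayed lines, with no intermediate Hölder lemma. On each fibre, a single affine function below $\varphi^\star$ suffices.
2. It replaces the separate proofs of (2) and (3) by one application of Jensen's inequality on $E$. The optimization lemma, the data processing theorem and the duality arguments all disappear. The bound with $\psi^{-1}$, which [1] records when $\psi^{\star\star}=\psi$, is obtained for every Orlicz function.
3. It never needs the infimum in the Luxemburg norm to be attained. The proofs in [1] use $\int\psi(U/\|U\|_\psi)\le1$. This fails for $U\equiv1$ when $\psi=0$ on $[0,1)$ and $\psi=\infty$ on $[1,\infty)$. That gap is easy to repair, but here it does not arise.

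I do not claim a new mechanism for (1). Integrating Young's inequality is also how the Hölder lemma is proved, and the same device appears in [2]. A reader who takes that lemma for granted will find the original deduction of (1) equally short. The saving for (1) is therefore a modest one, in the length of a self-contained proof. The larger saving is for the three theorems together.

Applying Jensen's inequality on a set is also classical. It is the standard way to compute the Orlicz norm of an indicator [5], and bounds of this kind are used in robust statistics [6].

## 3. Proof

### Immediate consequences of the definitions

An Orlicz function satisfies $\Phi(\theta s)\le\theta\Phi(s)$ for $0<\theta\le1$. It is therefore nondecreasing, tends to $0$ at $0$, and tends to $\infty$ at $\infty$. The definitions then give two facts.

**(Y)** We have $\Phi^\star\ge0$, and $uv\le\Phi(u)+\Phi^\star(v)$ for $u\in[0,\infty)$ and $v\in[0,\infty]$.

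**(N)** We have $\int\Phi(\lambda U)\,dm\le1$ whenever $0<\lambda<1/\|U\|_\Phi^m$. The norm is finite if $U$ is bounded, and positive unless $U=0$ almost everywhere.

If $q=0$, then $P(E)=0$ and there is nothing to prove. Assume $q>0$.

### Proof of (1)

Put $p(y)=\int_{E_y}L(x,y)\,d\mu(x)$, so that $P(E)=\int p\,d\nu$.

Fix $y$ with $\mu(E_y)>0$. For $0<\lambda<1/a(y)$ and $t>0$, (Y) and (N) give

$$
t\lambda\,p(y)\le\int_{E_y}\big[\varphi(\lambda)+\varphi^\star(tL)\big]\,d\mu\le1+\int\varphi^\star(tL)\,d\mu.\tag{I}
$$

Divide by $t$ and take the infimum to get $\lambda p(y)\le b(y)$. Hence $p(y)\le a(y)b(y)$. This also holds when $\mu(E_y)=0$, since then $p(y)=0$.

The function $a$ is bounded and is not almost everywhere zero. For $0<\lambda<1/\|a\|_\psi^\nu$ and $t>0$, (Y) and (N) give

$$
t\lambda\,P(E)\le\int(\lambda a)(tb)\,d\nu\le1+\int\psi^\star(tb)\,d\nu.\tag{II}
$$

Divide by $t$, take the infimum, and let $\lambda\uparrow1/\|a\|_\psi^\nu$. This proves (1). ∎

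### Proof of (2) and (3)

Let $F:[0,\infty)\to(-\infty,\infty]$ be convex and nondecreasing, with $F(0)$ finite. The mean of $L$ on $E$ is $r=P(E)/q$. Jensen's inequality on $E$ and the bound $F(L)\ge F(0)$ off $E$ give

$$
qF(r)+(1-q)F(0)\le\int F(L)\,dQ.\tag{III}
$$

By monotonicity, $F(r)\le z$ implies $r\le F^{-1}(z)$.

For (3), take $F=f$ and note that $f^\star(0)=-f(0+)=-f(0)$. If $f^\star(0)\le0$, that term can be dropped because $f^{-1}$ is nondecreasing. This gives the simplified form stated in [1].

For (2), we may assume $\|L\|_\psi^Q<\infty$, since $\psi^{-1}(1/q)>0$. Take $F(s)=\psi(\lambda s)$ with $0<\lambda<1/\|L\|_\psi^Q$. Then (III) and (N) give $\psi(\lambda r)\le1/q$, so $\lambda r\le\psi^{-1}(1/q)$. Letting $\lambda\uparrow1/\|L\|_\psi^Q$ proves the first inequality. The second holds because (Y) gives $\psi^{\star\star}\le\psi$. ∎

### Technical remarks

*Measurability.* The statement of (1) presupposes that $a$ and $b$ are measurable, and they are. The function $a$ is a nondecreasing function of $\mu(E_y)$. The infimum defining $b$ can be restricted to rational $t$, because $\int\varphi^\star(tL)\,d\mu$ is nondecreasing in $t$.

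*Jensen's inequality with infinite values.* If the right side of (III) is finite, then $L$ lies almost everywhere in the interval where $F$ is finite. If $r$ is an endpoint of that interval, then $L=r$ almost everywhere on $E$. Otherwise, integrate a supporting line $F(s)\ge F(r)+k(s-r)$ over $E$. In both cases $\int_EF(L)\,dQ\ge qF(r)$.

*Singular parts.* Bound (3) also holds without absolute continuity. Write $P=LQ+P_s$ with $P_s\perp Q$. The usual definition of $I_f$ then includes the extra term $f'(\infty)P_s(\mathcal X\times\mathcal Y)$, where $f'(\infty)=\lim_{s\to\infty}f(s)/s$. Choose a supporting line at $r$ with slope $k\in[0,f'(\infty)]$. It gives $\int_Ef(L)\,dQ\ge qf(r)-kP_s(E)$, so (III) holds with $I_f$ on the right.

## 4. The Rényi, Sibson and maximal leakage bounds

Let $\alpha,\gamma\in[1,\infty]$ satisfy $1/\alpha+1/\gamma=1$. Put $\Phi_\gamma(s)=s^\gamma$ for finite $\gamma$, and let $\Phi_\infty$ be $0$ on $[0,1]$ and $\infty$ elsewhere. These are Orlicz functions, and the Luxemburg norm for $\Phi_\gamma$ is the $L^\gamma$ norm.

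We also have $\|V\|^A_{\Phi_\gamma^\star}\le\|V\|_\alpha$. This is immediate if $\|V\|_\alpha$ is $0$ or $\infty$. Otherwise, choose $t$ in the Amemiya norm as follows.

| $\gamma$ | $\Phi_\gamma^\star(v)$ | Choice of $t$ |
|---|---|---|
| $1$ | $\Phi_\infty(v)$ | $1/\lVert V\rVert_\infty$ |
| $1<\gamma<\infty$ | $(\gamma-1)(v/\gamma)^\alpha$ | $\gamma/\lVert V\rVert_\alpha$ |
| $\infty$ | $v$ | $t\to\infty$ |

For any two conjugate pairs $(\alpha,\gamma)$ and $(\alpha',\gamma')$, inequality (1) therefore gives

$$
P(E)\le
\big\|\,\|\mathbf 1_E\|_{L^\gamma(\mu)}\big\|_{L^{\gamma'}(\nu)}\;
\big\|\,\|L\|_{L^\alpha(\mu)}\big\|_{L^{\alpha'}(\nu)}.\tag{4}
$$

This is [1, Theorem 4], with the endpoint exponents included.

For $1<\alpha<\infty$, Rényi divergence, Sibson information and maximal leakage have the standard expressions [7]

$$
e^{D_\alpha(P\|Q)/\gamma}=\|L\|_{L^\alpha(Q)},\qquad
e^{I_\alpha(X,Y)/\gamma}=\int\|L\|_{L^\alpha(\mu)}\,d\nu,\qquad
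e^{\mathcal L(X\to Y)}=\int\|L\|_{L^\infty(\mu)}\,d\nu.
$$

Put $\beta=\operatorname{ess\,sup}_y\mu(E_y)$. In (4), the choices $\alpha'=\alpha$, then $\alpha'=1$, then $(\alpha,\alpha')=(\infty,1)$ give

$$
P(E)\le\big(q\,e^{D_\alpha(P\|Q)}\big)^{1/\gamma},\qquad
P(E)\le\big(\beta\,e^{I_\alpha(X,Y)}\big)^{1/\gamma},\qquad
P(E)\le\beta\,e^{\mathcal L(X\to Y)}.
$$

These are the three corresponding bounds of [1]. No limit in the exponents is needed.

## 5. Both steps are contained in the main theorem

This section is not used in the proof. It shows that (1) contains the conclusions of (I) and (II) as special cases, in the forms below. Any other proof of (1) must establish them too, although this is not a formal lower bound on proof length.

**Proposition.** *Inequality (1) implies both of the following.*

*(a) For every probability density $\ell$ and measurable set $S$ on the circle $\mathbb T=\mathbb R/\mathbb Z$,*
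$$\int_S\ell\le\|\mathbf 1_S\|_\varphi\,\|\ell\|^A_{\varphi^\star}.$$

*(b) On any probability space $(\Omega,m)$, for bounded measurable $U,V\ge0$ with $\inf V>0$,*
$$\int UV\,dm\le\|U\|^m_\psi\,\|V\|^{A,m}_{\psi^\star}.$$

*Proof.* Let $\ell_\omega$ be probability densities on $\mathbb T$ and let $S_\omega\subseteq\mathbb T$, both jointly measurable. Take $\mathcal X=\mathbb T$ with Lebesgue measure $\mu$, and $\mathcal Y=\Omega\times\mathbb T$ with $\nu=m\otimes\mu$. Define

$$
L(x,\omega,\theta)=\ell_\omega(x-\theta),
\qquad
E=\{(x,\omega,\theta):x-\theta\in S_\omega\}.
$$

The function $L$ integrates to $1$ in $x$ and also in $\theta$. So $P=L\,(\mu\otimes\nu)$ has marginals $\mu$ and $\nu$, and (1) applies. For $\Phi_1(s)=s$, the Luxemburg norm is the $L^1$ norm and the Amemiya norm of the conjugate is the $L^\infty$ norm.

For (a), take $\ell_\omega=\ell$, $S_\omega=S$ and $\psi=\Phi_1$. Then $a$ and $b$ are constant, and (1) is the claim.

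For (b), rescale so that $V\ge1$ and $UV\le1$. Take $\varphi=\Phi_1$, $\ell_\omega=V(\omega)\mathbf 1_{[0,1/V(\omega))}$ and $S_\omega=[0,U(\omega))$. Then $a=U$, $b=V$ and $P(E)=\int UV\,dm$, so (1) is again the claim. ∎
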